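\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\heavy}[1]{\mathcal{H}(#1)}
\newcommand{\Mis}{\textsc{Mismatch}}
\newcommand{\WPM}{\textsc{Weighted Pattern Matching}}

\begin{document}
\title{Streaming $k$-mismatch below the square-root barrier and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The streaming $k$-\Mis{} problem can be solved in the optimal space $\Ot(k)$, but the best time per symbol has been $\Ot(\sqrt k)$ since 2016. We give an algorithm with $\Ot(k)$ space and $\Ot(k^{1/2-\delta})$ worst-case time per symbol, for a constant $\delta>0$ and any integer alphabet. We obtain it by showing that the streaming problem is equivalent to computing text-to-pattern Hamming distances offline in near-linear space, and by bringing the recent algorithm of Fischer, Jin, Polak, and Uzna\'nski down to near-linear space. We also show that matrix multiplication is an obstacle even for binary strings, where the offline problem is easy: an algebraic algorithm with $k^{1+o(1)}$ space needs $k^{\omega/2-1-o(1)}$ operations per symbol. Finally, we reduce the time for approximate pattern matching in a weighted text from linear to polylogarithmic in the threshold parameter $z$. We prove that the exact version needs linear space, which answers a question of Radoszewski and Starikovskaya.
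\end{abstract}

\section{Introduction}
This work is about the running time of approximate pattern matching in a stream. In the $k$-\Mis{} problem we are given a pattern $P$ of length $m$, and then a text $T$ of length $n$, symbol by symbol. After each arrival we must output the Hamming distance between $P$ and the last $m$ symbols of the text, or say that it exceeds $k$. Throughout, $\Ot$ hides factors polylogarithmic in $n$.

The first small-space solution is due to Porat and Porat~\cite{PP} and takes $\Ot(k^3)$ space and $\Ot(k^2)$ time per symbol. Clifford et al.~\cite{CFPSS} improved the bounds to $\Ot(k^2)$ and $\Ot(\sqrt k)$. Radoszewski and Starikovskaya~\cite{RS} added the \textsc{Error Correcting} feature, that is, the recovery of the positions of the mismatches and of the differences of the symbols there. Golan, Kopelowitz, and Porat~\cite{GKP} and Clifford, Kociumaka, and Porat~\cite{CKP} then reached space $\Ot(k)$, which is optimal up to polylogarithmic factors.

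The time, however, stayed at $\Ot(\sqrt k)$. For large alphabets this matches a conditional lower bound for combinatorial algorithms (see~\cite{GU,GKKP}). Golan et al.~\cite{GKKP} gave better amortised bounds for some values of $m$ and for larger space, with the same worst-case time. Our first contribution is a polynomially faster algorithm that keeps the optimal space; see Table~\ref{tab}.

\begin{theorem}\label{th:main}
There is a constant $\delta>0$ such that $k$-\Mis{} can be solved in $\Ot(k)$ space and $\Ot(k^{1/2-\delta})$ worst-case time per arrival. For a reported occurrence, the positions of the mismatches and the differences of the symbols can be listed on demand in $\Ot(k)$ time. The probability of error is $1/\mathrm{poly}(n)$.
\end{theorem}

\begin{table}[htpb]
\begin{center}\small
\begin{tabular}{|l|c|c|}
\hline
Algorithm & Space & Time per symbol\\\hline\hline
Porat and Porat~\cite{PP} & $\Ot(k^3)$ & $\Ot(k^2)$\\\hline
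Clifford et al.~\cite{CFPSS} & $\Ot(k^2)$ & $\Ot(\sqrt k)$\\\hline
Radoszewski and Starikovskaya~\cite{RS} & $\Ot(k^2)$ & $\Ot(k)$\\\hline
Golan et al.~\cite{GKP}, Clifford et al.~\cite{CKP} & $\Ot(k)$ & $\Ot(\sqrt k)$\\\hline
This paper & $\Ot(k)$ & $\Ot(k^{1/2-\delta})$\\\hline
\end{tabular}
\end{center}
\caption{Worst-case bounds for the streaming $k$-\Mis{} problem.}\label{tab}
\end{table}

The theorem follows from two results. Call $\alpha\in[0,1/2]$ \emph{admissible} if, for a pattern and a text of length at most $N$ given offline, the Hamming distances at all alignments can be computed in $N^{1+\alpha}\log^{\Oh(1)}N$ time and $N\log^{\Oh(1)}N$ space. Monte Carlo algorithms are allowed. Abrahamson's algorithm~\cite{Abr} shows that $1/2$ is admissible. The first result says that admissible exponents are exactly the exponents achievable in a stream.

\begin{theorem}\label{th:red}
If $\alpha$ is admissible, then Theorem~\ref{th:main} holds with time $\Ot(k^\alpha)$ per arrival. Conversely, suppose that $k$-\Mis{} can be solved in $\Ot(k)$ space and $\Ot(k^\alpha)$ time per arrival, and that for $m=k$ the preprocessing takes $\Ot(k^{1+\alpha})$ time and $\Ot(k)$ space, as it does in our algorithm. Then $\alpha$ is admissible.
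\end{theorem}

\begin{theorem}\label{th:off}
There is a constant $\delta>0$ such that $1/2-\delta$ is admissible, by a deterministic algorithm.
\end{theorem}

The source of the speed-up is the recent breakthrough of Fischer, Jin, Polak, and Uzna\'nski~\cite{FJPU}, who computed text-to-pattern Hamming distances in time $N^{3/2-\Omega(1)}$. Their algorithm builds intermediate arrays of superlinear size, so it cannot be used directly within $\Ot(k)$ space. We show how to call its main subroutine only on instances that are small enough. Theorem~\ref{th:red} combines the subpattern technique of~\cite{PP,CFPSS,GKP} with the difference technique of~\cite{CKP,GKKP}, arranged so that every expensive step is a black-box call to the offline algorithm.

\medskip
For a binary alphabet the offline problem is solved in near-linear time by the Fast Fourier Transform (FFT), so one may hope for polylogarithmic time in a stream. The best known amortised time with $\Ot(S)$ space, for $k\le S\le m$, is $\Ot(1+\min\{k^2/m,\,m/S\})$~\cite{GKKP}. For $S=k=m^{2/3}$ this is again $\Ot(\sqrt k)$. Golan et al.~\cite[Question~1]{GKKP} left open whether a streaming algorithm can match the offline total time.

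Our second contribution is an obstacle to this. On sparse binary strings, the problem amounts to listing, in order, the coefficients of a product of two polynomials with $k/2$ terms each. We call an algorithm for this task \emph{algebraic} if it may process the exponents in any way, but treats the coefficients as indeterminates (see Section~\ref{sec:lb}). The two methods used in~\cite{CKP,GKKP}, the FFT and term-by-term multiplication, are of this kind. Let $\omega$ be the exponent of matrix multiplication over the field in use.

\begin{theorem}\label{th:lb}
Let $m,k,S$ be powers of two with $2\sqrt m\le k\le S\le m/8$, and let $D=\min\{k^2/m,\,m/S\}$. An algebraic algorithm with $S$ registers, over a field with at least $m$ elements, needs
\[\Omega\big(D^{\omega/3}\,(m/k)^{2\omega/3-2}/\log m\big)\]
multiplications per symbol on average. In particular, for $k=\Theta(m^{2/3})$ and $S=k^{1+o(1)}$ it needs $k^{\omega/2-1-o(1)}$.
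\end{theorem}

Thus algebraic algorithms cannot combine near-optimal space with polylogarithmic time unless $\omega=2$. Over $\mathbb C$ the best known bound is $\omega\le 9/4$~\cite{OAI}, and it would be improved by any time exponent below $1/8$. With $3$ in place of $\omega$, the lower bound becomes $D/\log m$, so the trade-off of~\cite{GKKP} corresponds to schoolbook matrix multiplication. The theorem applies although the registers can hold the entire sparse input.

\medskip
We finally turn to the application considered in~\cite{RS}. A \emph{weighted string} $X$ is a sequence of probability distributions over a constant-sized alphabet. For a regular string $U$ of the same length, $\Pr_X[U]$ is the product of the probabilities of its letters. A regular string is itself a weighted string whose probabilities are $0$ and $1$. In \WPM{} with threshold $1/z$, a window $W$ of the text \emph{matches} if there is a regular string $U$ with $\Pr_P[U]\ge 1/z$ and $\Pr_W[U]\ge 1/z$. A $(1-\eps)$-approximate algorithm accepts all matches. It may also accept if these conditions can be met with $\Pr_W[U]\ge(1-\eps)/z$. For a weighted text, the algorithms of~\cite{RS} take $\Ot(z/\eps)$ space and $\Ot(z/\eps)$ time per arrival.

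\begin{theorem}\label{th:wpm}
Let $2\le z\le m$ and $0<\eps<1/2$. \WPM{} can be solved $(1-\eps)$-approximately in $\Ot(z+1/\eps)$ space. The time per arrival is $\Ot(1)$ if only the text is weighted, and $\Ot(1/\eps)$ if both strings are weighted. The probability of error is $1/\mathrm{poly}(n)$.
\end{theorem}

Radoszewski and Starikovskaya asked whether these two variants can be solved \emph{exactly} with time per arrival polynomially smaller than $z$. In sublinear space they cannot be solved exactly at all.

\begin{proposition}\label{prp:lb}
Let $z\ge2$ be a power of two. If the text is weighted, a $(1-\eps)$-approximate streaming algorithm needs $\Omega(\min\{m,1/\eps\})$ bits of space, and an exact one needs $\Omega(m)$ bits.
\end{proposition}

Together with the $\Omega(z)$ bound of~\cite{RS}, this shows that the space in Theorem~\ref{th:wpm} is optimal up to polylogarithmic factors for $1/\eps\le m$.

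\paragraph{Model of computation}
We use a word RAM with $\Theta(\log n)$-bit words and assume $k\le m\le n$. Symbols are strings of $\Oh(\log n)$ bits. The \emph{difference} of two symbols is their bitwise exclusive or, which suffices to correct either string into the other. The pattern is preprocessed offline, and everything retained afterwards counts towards the space. In two respects~\cite{CKP} gives more than we do: it reads the pattern in one pass, and it reports both symbols of a mismatch. Probabilities are stored as fixed-point binary logarithms, as in~\cite{RS}, so that products and quotients are exact. They sum to at most $1$ at each position.

\section{$k$-Mismatch with Error Correcting}
In this section we prove Theorems~\ref{th:off} and~\ref{th:red}. Together they give Theorem~\ref{th:main}.

\subsection{Proof of Theorem~\ref{th:off}: near-linear space}
We use the following result.

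\begin{lemma}[{\cite[Theorem 1.2]{FJPU}}]\label{lem:fjpu}
For every constant $\gamma>0$ there is a constant $\beta>0$ with the following property. Let $(a_i,b_i)$ be $L$ pairs of polynomials of degree less than $M$ over a field of characteristic larger than $M$, given as lists of $s$ non-zero terms in total. Then $\sum_i a_ib_i$ can be computed in time $(s+M)M^\gamma+M^{1-\beta}L$, up to factors polylogarithmic in $M$, if field operations take unit time.
\end{lemma}

Fix $\beta$ for $\gamma=1/10$. We may assume $\beta\le 1/10$. Put $\delta=3\beta/8$. In this subsection $\Ot$ hides factors polylogarithmic in $N$.

For a letter $c$ let
\[A_c(x)=\sum_{T[i]=c}x^{i-1},\qquad B_c(x)=\sum_{P[j]=c}x^{m-j}.\]
The coefficient of $x^{t-1}$ in $\sum_cA_cB_c$ is the number of matching symbols at the alignment that ends at $t$. It is at most $N$, so we can work in $\F_p$ for a prime $p\in(2N,4N]$. Let $n_c$ be the number of occurrences of $c$ in both strings, so that $\sum_c n_c\le 2N$. We consider three classes of letters.

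\paragraph{Rare letters: $n_c\le N^{1/2-\delta}$}
We multiply term by term and add the results to the output array. This takes $\Ot(\sum n_c^2)=\Ot(N^{3/2-\delta})$ time.

\paragraph{Frequent letters: $n_c>N^{3/5}$}
There are at most $2N^{2/5}$ of them. We process them one after another with the FFT, in $\Ot(N^{7/5})$ time and $\Ot(N)$ space.

\paragraph{Medium letters}
At most $2N^{1/2+\delta}$ letters remain. The idea is to shorten their polynomials without increasing the number of terms. Let
\[M=\lceil N^{3/4}\rceil,\qquad R=\lceil N/M\rceil,\qquad L=\lceil M^{1/5}\rceil.\]
Write $A_c(x)=A'_c(x,x^M)$, where $A'_c(x,y)$ has degree less than $M$ in $x$ and less than $R$ in $y$. Define $B'_c$ in the same way. The polynomial $C'=\sum_{c\text{ medium}}A'_cB'_c$ has degree at most $2R-2$ in $y$. Hence it is determined by the polynomials $C'(x,\lambda)$ for $\lambda=0,\ldots,2R-2$.

Split the medium letters into $\Oh(N^{1/2+\delta}/L)$ batches of at most $L$ letters. For each batch and each $\lambda$, apply Lemma~\ref{lem:fjpu} to the pairs $(A'_c(x,\lambda),B'_c(x,\lambda))$ and add the result to the array for $C'(x,\lambda)$. These pairs have at most $LN^{3/5}=\Oh(M)$ terms in total, and we can list them in $\Ot(M)$ time. One call therefore takes time
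\[\Ot(M^{11/10}+M^{1-\beta}L)=\Ot(M^{1-\beta}L)=\Ot(N^{9/10}).\]
A call touches no more memory cells than it makes steps. Keeping those cells in a search tree, we run it in $\Ot(N^{9/10})$ space, which the next call reuses. The arrays for $C'(x,\lambda)$ have $\Oh(RM)=\Oh(N)$ entries. All calls together take time
\[\Ot\big((N^{1/2+\delta}/L)\cdot R\cdot M^{1-\beta}L\big)=\Ot(N^{3/2+\delta-3\beta/4})=\Ot(N^{3/2-\delta}).\]
Finally, we interpolate in $y$, separately for each power of $x$, and substitute $y=x^M$. This takes $\Ot(MR^2)=\Ot(N^{5/4})$ time. Since $\delta<1/10$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{th:red}: from offline to streaming}
For the converse statement, set $k=m$ and feed the text to the streaming algorithm. It then outputs all the distances within the required time and space.

For the direct statement, fix an admissible $\alpha$. By repetition and majority, the offline algorithm errs with probability $1/\mathrm{poly}(n)$. We first build three tools from it. We then treat separately the patterns that have a short approximate period and those that do not.

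\subsubsection{Preliminaries}
The first tool is the black-box transformation of Clifford et al.~\cite{CEPP}. We recall the argument to account for the space.

\begin{lemma}\label{lem:online}
For a pattern of length $\ell$, the exact Hamming distance can be reported after every arrival using $\Ot(\ell)$ space and $\Ot(\ell^\alpha)$ worst-case time.
\end{lemma}
\begin{proof}
Store the pattern and the last $\Oh(\ell)$ symbols of the text. Compare the last two symbols of the pattern directly. Cut the rest into pieces, where the $i$-th piece has length at most $2^i$ and is followed by $2^i$ symbols of the pattern. Any $2^{i-1}$ consecutive alignments of this piece form an offline instance of size $\Oh(2^i)$. Once its symbols have arrived, solve it during the next $2^{i-1}$ arrivals. Every result is ready within $2^i$ arrivals of the end of its alignment, which is when it is needed.
\end{proof}

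The second tool computes a short range of a long sparse convolution. Here $(f*g)(t)=\sum_{i+j=t}f(i)g(j)$. Related reductions appear in~\cite{GKKP,CJVX}.

\begin{lemma}\label{lem:window}
Let $f_c,g_c:\mathbb Z\to\{-1,0,1\}$, for letters $c$, be given by lists of their non-zero entries, $\Oh(k)$ in total. Any $k$ consecutive values of $\sum_cf_c*g_c$ can be computed in $\Ot(k^{1+\alpha})$ time and $\Ot(k)$ space, with high probability.
\end{lemma}
\begin{proof}
Let the range be $[t_0,t_0+k)$. An entry of $g_c$ at $j=uk+j'$, with $0\le j'<k$, gets the colour $(c,u)$ and the position $j'$. For an entry of $f_c$ at $i$ and each $u$ with
\[0<i':=i-t_0+(u+1)k<2k,\]
create a copy with colour $(c,u)$ and position $i'$. There are at most two such $u$. For $t$ in the range, the pairs of entries of the same letter with $i+j=t$ correspond bijectively to the pairs of the same colour with $i'+j'=t-t_0+k$.

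For each colour draw $r\in[0,k)$ uniformly and independently. Add $r$ to the positions of its $f$-entries and $k-r$ to those of its $g$-entries. All the sums increase by $k$, and all positions lie in $[0,3k)$. On either side, a fixed position receives at most one entry of each colour, independently over the colours, and $\Oh(1)$ entries in expectation. By the Chernoff bound, every position receives $\Oh(\log n)$ entries with high probability.

We can therefore split each side into $\Oh(\log n)$ layers, such that the entries of a layer have the same sign and distinct positions. Write each layer as a string of colours. Fill the empty positions with a blank, using different blanks for the two sides. Reverse the $g$-layers, and pad the $f$-layers with $3k$ blanks at both ends. For a pair of layers, the number of matching symbols at an alignment is the number of equally coloured pairs with a given sum of positions. Run the offline algorithm on all $\Oh(\log^2n)$ pairs of layers and add up the results with the appropriate signs.
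\end{proof}

The third tool rests on dictionary matching in multiple streams.

\begin{lemma}[\cite{GKP}]\label{lem:dict}
A dictionary of $d$ strings of equal length at most $m$ can be preprocessed into $\Oh(d\log m)$ words of shared memory. The occurrences of its strings can then be detected in any number of streams as they arrive, with high probability, using $\Oh(\log m\log d)$ words per stream and $\Oh(\log m)$ time per symbol.
\end{lemma}

We may assume that the algorithm also tells which string occurs. To this end, number the strings from $1$ and use one sub-dictionary for each bit of the numbers.

\subsubsection{Filtering alignments and recovering mismatches}
For a pattern $X$ of length $\ell\le m$ and a time $t\ge\ell$, let
\[M_t=\{\,j\in[0,\ell):X[\ell-j]\ne T[t-j]\,\}.\]
We write $M_t\bmod q$ for the set of residues of its elements. The next two lemmas follow the approach of~\cite{PP,CFPSS,GKP}.

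\begin{lemma}\label{lem:res}
Let $q=\Ot(k)$. In $\Ot(k)$ space and $\Ot(k^\alpha)$ time per arrival we can maintain $|M_t\bmod q|$. The set $M_t\bmod q$ can be listed in $\Ot(k)$ time, and this work may be spread over the $k$ arrivals that follow $t$.
\end{lemma}
\begin{proof}
For $0\le r<\min\{q,\ell\}$, let $X_r$ be the subsequence of $X$ formed by the symbols $X[\ell-j]$ with $j\equiv r\pmod q$. The residues split into at most two intervals on which $|X_r|$ is constant. We handle each interval $[r_1,r_2]$ separately.

Number the distinct strings among $X_{r_1},\ldots,X_{r_2}$, and let $\nu_r\geq 1$ be the number of $X_r$. Split the text into $q$ substreams according to the position modulo $q$, and apply Lemma~\ref{lem:dict}. Let $\nu(t)$ be the number of the string with which the substream of $T[t]$ ends at time $t$, or $0$ if there is none. Then
\[r\in M_t\bmod q\iff\nu(t-r)\ne\nu_r.\]
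To list these residues it suffices to keep the last $q+k$ values of $\nu$. Their number is the Hamming distance between $\nu_{r_2}\cdots\nu_{r_1}$ and $\nu(t-r_2)\cdots\nu(t-r_1)$. We maintain it by applying Lemma~\ref{lem:online} to the stream $\nu$ delayed by $r_1$ steps.
\end{proof}

\begin{lemma}\label{lem:filter}
In $\Ot(k)$ space and $\Ot(k^\alpha)$ time per arrival we can \emph{mark} times so that the following holds with high probability.
\begin{enumerate}[(i)]
\item Every $t$ with $|M_t|\le k$ is marked, and no $t$ with $|M_t|>2k$ is marked.
\item For a marked $t$, the set $M_t$ can be computed in $\Ot(k)$ time, which may be spread over the next $k$ arrivals.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw $\Theta(\log n)$ primes $q$ independently and uniformly from the first $\lceil8k\log n\rceil$ primes. Mark $t$ if $|M_t\bmod q|\le k$ for all of them.

Let $M\subseteq[0,\ell)$ have at most $2k+1$ elements. An element is \emph{isolated} by $q$ if no other element of $M$ has the same residue. A non-zero difference of two elements has at most $\log n$ prime divisors. Hence a given element fails to be isolated with probability at most $1/4$. If $|M|=2k+1$, then by Markov's inequality at least $k+1$ elements are isolated with probability at least $1/2$. Applying this to a subset of $M_t$ gives (i). Likewise, if $|M_t|\le2k$, then with high probability each of its elements is isolated by one of the chosen primes.

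To find the isolated elements, use Lemma~\ref{lem:res} also for the moduli $pq$, where $p$ ranges over the first $\lceil\log n\rceil$ primes. The product of these primes is at least $n$. Fix $r\in M_t\bmod q$ and let $J=\{(j-r)/q:j\in M_t,\ j\equiv r\pmod q\}$. The sets $M_t\bmod pq$ give $J\bmod p$ for every $p$. By the Chinese Remainder Theorem, $J$ is a singleton if and only if all these sets are singletons, and in that case they determine its element. Going over all $q$ and $r$ takes $\Ot(k)$ time.
\end{proof}

Lemma~\ref{lem:filter} already provides the \textsc{Error Correcting} feature. We run it for $P$ on each of the $\Oh(\log n)$ binary strings obtained by keeping a single bit of every symbol. At a $k$-mismatch occurrence each of them has at most $k$ mismatches, so we can recover them all. This gives the positions and the differences in $\Ot(k)$ time.

\subsubsection{Computing the distances}
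If $m\le4k$, we use Lemma~\ref{lem:online}, and we list mismatches by comparing the stored strings. No other preprocessing is needed in this case.

Otherwise write $P=XY$ with $|Y|=2k$ and $|X|=\ell$. The distances for $Y$ are computed by Lemma~\ref{lem:online}. For $X$ it suffices to compute, by time $t+2k$, a value $d_t$ such that
\begin{equation}\label{eq:d}
d_t\ge|M_t|,\qquad\text{with equality if }|M_t|\le k.
\end{equation}
At time $t+2k$ we add $d_t$ to the distance for $Y$. If the sum is at most $k$, it is the distance for $P$. If not, the distance for $P$ exceeds $k$.

Call $\rho\in[1,k]$ a \emph{short period} if $X[j]\ne X[j+\rho]$ for at most $4k$ indices $j$. During the preprocessing we find a short period or establish that none exists.

\paragraph{Case 1: no short period}
Run Lemma~\ref{lem:filter} for $X$. If two times $t<t'\le t+k$ were both marked, then $t'-t$ would be a short period by the triangle inequality. Marked times are therefore more than $k$ apart. For each of them we compute $d_t=|M_t|$ during the next $k$ arrivals. For the other times we set $d_t=\infty$.

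\paragraph{Case 2: a short period $\rho$}
Call a text position $i>\rho$ a \emph{break} if $T[i]\ne T[i-\rho]$. A window at distance at most $k$ from $X$ contains at most $\rho+4k+2k\le7k$ breaks. Let $b_0=1$. For $u\ge1$ let $b_u$ be the position of the $(8ku)$-th break, or $\infty$ if there is none.

At time $b_u$ we start process $u$. For each $t\in[b_u,b_{u+2})$ it computes the number $\mu_u(t)$ of matching symbols between $X$ and the window ending at $t$, counting only text positions from $b_u$ onwards. We let $d_t$ be the minimum of $\ell-\mu_u(t)$ over the at most two processes responsible for $t$.

Clearly $d_t\ge|M_t|$. Suppose that $|M_t|\le k$, and take the largest $u$ with $b_u\le t-\ell+1$. If $b_{u+2}\le t$, the window would contain the $8k+1$ breaks from $b_{u+1}$ to $b_{u+2}$, which is impossible. So process $u$ is responsible for $t$ and sees the whole window. This proves~\eqref{eq:d}.

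It remains to implement a process. Let $f_c$ be the indicator function of $\{i\ge b_u:T[i]=c\}$, and let $g_c$ be that of $\{j\in[0,\ell):X[\ell-j]=c\}$. Then $\mu_u=\sum_cf_c*g_c$. As in~\cite{CKP,GKKP}, we put $\Delta f(i)=f(i)-f(i-\rho)$ and use the identity
\begin{equation}\label{eq:rec}
\mu_u(t)=2\mu_u(t-\rho)-\mu_u(t-2\rho)+\sum_c(\Delta f_c*\Delta g_c)(t),
\end{equation}
where $\mu_u(t)=0$ for $t<b_u$.

The functions $\Delta g_c$ have at most $8k+2\rho$ non-zero entries in total, and we store them during the preprocessing. Before $b_{u+2}$, the functions $\Delta f_c$ can be non-zero only in $[b_u,b_u+\rho)$ and at breaks. This gives $\Oh(k)$ entries, which the process appends to a list as they arrive. Since $\Delta g_c$ vanishes on negative arguments, the sum in~\eqref{eq:rec} depends only on the text up to time $t$.

Split $[b_u,b_{u+2})$ into batches of $k$ consecutive times, the last one possibly shorter. When a batch has arrived, compute the sums in~\eqref{eq:rec} by Lemma~\ref{lem:window}. Then apply the recurrence, keeping the last $2\rho$ values of $\mu_u$. Spread this work over the next $k$ arrivals, so that $\mu_u(t)$ is known by time $t+2k$. Consecutive processes start at least $8k$ positions apart, and process $u$ finishes by time $b_{u+2}+2k$. Hence at most three processes run at any time.

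\subsubsection{Complexity}
We run $\Ot(1)$ instances of Lemmas~\ref{lem:online} and~\ref{lem:res} and at most three processes. Each uses $\Ot(k)$ space and $\Ot(k^\alpha)$ worst-case time per arrival. A union bound over all arrivals gives error probability $1/\mathrm{poly}(n)$. \qed

\section{Time lower bound --- Proof of Theorem~\ref{th:lb}}\label{sec:lb}
\subsection{Preliminaries}
Let $A,B\subseteq[0,m)$ have at most $k/2$ elements each. Consider the binary pattern with ones at the positions $m-i$ for $i\in A$, and the binary text with ones at the positions $m+j$ for $j\in B$. For $0\le t<m$, the alignment ending at $m+t$ is a $k$-mismatch occurrence, and its distance is $|A|+|B\cap[0,t]|-2C_t$. Here
\[\sum_tC_tx^t=\Big(\sum_{i\in A}a_ix^i\Big)\Big(\sum_{j\in B}b_jx^j\Big)\]
with all $a_i=b_j=1$. So a $k$-\Mis{} algorithm produces $C_0,\ldots,C_{m-1}$ in this order.

\begin{definition}
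An \emph{algebraic algorithm with $S$ registers} over a field $\F$ provides a straight-line program for every such pair $A,B$. Each step adds, subtracts, or multiplies two operands and writes the result to one of $S$ registers. An operand is a register, a constant from $\F$, or one of the indeterminates $a_i,b_j$. The program outputs the polynomials $C_0,\ldots,C_{m-1}$ in this order.
\end{definition}

The program may depend on $A$ and $B$ arbitrarily, and it can read every input at any time without storing it. Its cost per symbol is its number of multiplications divided by $m$.

We write $\langle N,E,N\rangle$ for the product of an $N\times E$ matrix and an $E\times N$ matrix. We use Sch\"onhage's asymptotic sum inequality~\cite{Sch}: for $N\ge2$, the border rank of $r$ independent products $\langle N,E,N\rangle$ is at least $r(N^2E)^{\omega/3}$. The next lemma shows that a limited number of arbitrary precomputed forms does not help much.

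\begin{lemma}\label{lem:advice}
Let $N\ge2$ and $S\le rN^2/2$. Suppose that the $rN^2$ outputs of $r$ independent products $\langle N,E,N\rangle$ lie in the span of $S$ arbitrary bilinear forms and $K$ forms of rank one. Then
\[K\ge r(N^2E)^{\omega/3}/\lceil\log(2rN^2)\rceil.\]
\end{lemma}
\begin{proof}
Let $\zeta_u$, for $u=(h,i,j)\in I=[0,r)\times[0,N)^2$, be entry $(i,j)$ of the $h$-th product. These forms are linearly independent. Let $V$ be the intersection of their span with the span of the rank-one forms. Then $\dim V\ge|I|-S\ge|I|/2$.

Give $u$ the weight $w(u)=hN^2+iN+j$. Choose a basis of $V$ in echelon form, so that the terms $\zeta_u$ of lowest weight in its elements are distinct and have coefficient $1$. Let $I_0$ be the set of their indices, so that $|I_0|\ge|I|/2$.

Let $\tau$ be a new indeterminate. In the $h$-th product, multiply row $i$ of the left matrix by $\tau^{hN^2+iN}$ and column $j$ of the right matrix by $\tau^j$. This multiplies $\zeta_u$ by $\tau^{w(u)}$. The basis element with index $u\in I_0$ becomes $\tau^{w(u)}(\zeta_u+\Oh(\tau))$, and the rank-one forms remain of rank one. Therefore $\{\zeta_u:u\in I_0\}$ has border rank at most $K$.

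A cyclic shift of the indices $h$, $i$, and $j$ only renames the variables, so every shift of $I_0$ satisfies the same bound. A random shift covers a given element of $I$ with probability at least $1/2$. Hence some $\lceil\log(2|I|)\rceil$ shifts cover $I$. Border rank is subadditive, and the claim follows from Sch\"onhage's inequality.
\end{proof}

\subsection{The hard instance}
We arrange matrix products in consecutive blocks of outputs, in the spirit of Indyk's reduction (see~\cite{GU}). The blocks play the role that letters play there. We then cut the computation at the block boundaries, as is usual in time--space trade-offs~\cite{BC}.

Set
\[N=\frac mk,\qquad E=\min\Big\{\frac{k^2}{4m},\frac m{8S}\Big\},\qquad r=\frac{m}{4EN^2},\qquad L=2rN^2.\]
These are positive integers. They satisfy $N\ge2$, $E=\Theta(D)$, $2EL=m$, and $rN^2\ge2S$. Let
\[A=\{cL+2ri+h\},\qquad B=\{cL+2rNj+h\},\]
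where $0\le c<2E$, $0\le i,j<N$, and $0\le h<r$. Both sets lie in $[0,m)$ and have $2ENr=k/2$ elements. Group the indeterminates into polynomials of degree less than $r$:
\[a_{c,i}(y)=\sum_ha_{cL+2ri+h}\,y^h,\qquad b_{c,j}(y)=\sum_hb_{cL+2rNj+h}\,y^h.\]

Fix $v\in[E,2E)$. In a sum of an element of $A$ and an element of $B$ there are no carries between the parts $h$, $i$, $j$, and $c$. So the block of outputs $C_t$ with $t\in[vL,(v+1)L)$ contains all the coefficients of the $N^2$ polynomials
\[\sum_{c=0}^va_{c,i}(y)\,b_{v-c,j}(y),\qquad 0\le i,j<N.\]
Evaluate these at $r$ distinct points of $\F$. The values of the $a_{c,i}$ and $b_{c,j}$ at these points are linearly independent linear forms, so we may take them as new variables. Set the $a$-variables with $c\ge E$ to zero. The span of the block now contains the outputs of $r$ independent products $\langle N,E,N\rangle$.

Consider the part of the program after the output of $C_{vL-1}$ and up to the output of $C_{(v+1)L-1}$. Suppose that it makes $K_v$ multiplications. For a polynomial $f$, let $f_0$, $f_a$, $f_b$, and $f_{ab}$ be its parts of bidegree $(0,0)$, $(1,0)$, $(0,1)$, and $(1,1)$ in the two groups of indeterminates. Then
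\[(fg)_{ab}=f_0g_{ab}+g_0f_{ab}+f_ag_b+g_af_b.\]
By induction, the bilinear part of every value computed here lies in the span of $2K_v$ rank-one forms and the bilinear parts of the $S$ initial register contents. This applies to the outputs of the block, and it remains true after the linear substitution above. By Lemma~\ref{lem:advice},
\[2K_v\ge r(N^2E)^{\omega/3}/\log m.\]
The $E$ parts of the program are disjoint, and $Er=m/(4N^2)$. Summing over $v$ and dividing by $m$ gives the bound $\Omega((N^2D)^{\omega/3}N^{-2}/\log m)$, as claimed. For $k=\Theta(m^{2/3})$ and $S=k^{1+o(1)}$, both $N$ and $D$ are $k^{1/2\pm o(1)}$. \qed

\section{Applications --- Weighted Pattern Matching}
We first prove Theorem~\ref{th:wpm} and then Proposition~\ref{prp:lb}. The algorithms of~\cite{RS} update $\Oh(z)$ candidate suffixes after every arrival. We store only those positions at which a match can use a letter other than the most probable one, and consult them when needed. The mismatch threshold here is logarithmic, so the gain does not depend on $\delta$.

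\subsection{Preliminaries}
The \emph{heavy string} $\heavy X$ has a most probable letter of $X$ at each position~\cite{KPR}. Call a position \emph{uncertain} if some other letter has probability at least $1/z$ there.

\begin{observation}\label{obs}
If $\Pr_X[U]\ge1/z$, then $U$ differs from $\heavy X$ in at most $\log z$ positions, all of them uncertain. Moreover, $X$ has at most $z\ln z$ uncertain positions.
\end{observation}
\begin{proof}
A letter of $U$ that is not heavy has probability between $1/z$ and $1/2$. If there are $u$ uncertain positions, then $1/z\le\Pr_X[\heavy X]\le(1-1/z)^u$.
\end{proof}

\begin{lemma}[\textsc{Sliding Window Product}~\cite{RS}]\label{lem:swp}
Let $\pi$ be the product of the last $m$ numbers in a stream of numbers from $[0,1]$. In $\Oh(\eps^{-1}\log z)$ space and $\Oh(1)$ time per arrival one can either correctly report that $\pi<1/z$, or output a number $y$ with $(1-\eps/2)\pi\le y\le\pi$.
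\end{lemma}

During the preprocessing we compute $\pi_P=\Pr_P[\heavy P]$. If $\pi_P<1/z$, nothing matches. Otherwise we store the uncertain positions of $P$ with their distributions. While reading the text, with current window $W$, we do three things.
\begin{enumerate}[(i)]
\item We keep the latest $\lfloor z\ln z\rfloor$ uncertain positions, with their distributions, in a search tree.
\item We apply Lemma~\ref{lem:swp} to $\pi_W=\Pr_W[\heavy W]$.
\item We run Theorem~\ref{th:main} on $\heavy P$ and $\heavy T$ with $k=\lfloor2\log z\rfloor$.
\end{enumerate}
This takes $\Ot(z+1/\eps)$ space and $\Ot(1)$ time. We reject $W$ if $\pi_W<1/z$ is reported or if there are more than $k$ mismatches. By Observation~\ref{obs}, no match is lost. Otherwise we obtain $y$ and the set $M$ of mismatches with their differences.

For $j\in M$, call a letter \emph{available} if, in each of $P$ and $W$, either it is the heavy letter at $j$ or position $j$ is stored. If neither position is stored, no letter is available. Otherwise a stored distribution reveals one heavy letter, and the difference reveals the other. We can therefore list the available letters $a$ together with the ratios
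\[p_j(a)=\frac{\Pr[P[j]=a]}{\Pr[P[j]=\heavy P[j]]},\qquad w_j(a)=\frac{\Pr[W[j]=a]}{\Pr[W[j]=\heavy W[j]]}.\]

A \emph{candidate} is a string $U$ that has an available letter at each position of $M$ and the common heavy letter elsewhere. It satisfies
\[\textstyle\Pr_P[U]=\pi_P\prod_{j\in M}p_j(U[j]),\qquad \Pr_W[U]=\pi_W\prod_{j\in M}w_j(U[j]).\]
If $W$ matches, then some candidate witnesses the match. Indeed, putting the common heavy letters into a witness outside $M$ decreases neither probability. By Observation~\ref{obs}, all uncertain positions of $W$ are stored, and the remaining letters of the witness are available.

\subsection{Case 1 --- only text is weighted}
The pattern has no uncertain positions, so the only possible candidate is $P$. We accept if it is a candidate and $y\prod_{j\in M}w_j(P[j])\ge(1-\eps)/z$. The left-hand side lies between $(1-\eps/2)\Pr_W[P]$ and $\Pr_W[P]$. So the answer is correct, and it takes $\Ot(1)$ time.

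\subsection{Case 2 --- both the text and the pattern are weighted}
Choosing a candidate is a multiple-choice knapsack problem~\cite{KPR}, which we solve by the standard rounding. Discard the letters with $w_j(a)=0$. Round every $\log w_j(a)$ down to a multiple of a unit $\Theta(\eps/k)$, chosen so that the rounded ratios satisfy $(1-\eps/(2k))w_j\le w'_j\le w_j$.

Products of the $w'_j$ take $\Oh(k\eps^{-1}\log z)$ values in $[1/(2z),1]$. Going through $M$, we keep for each of these values the largest attainable product of the $p_j$. In $\Ot(1/\eps)$ time and space we thus decide whether some candidate satisfies
\[\textstyle\pi_P\prod_jp_j(U[j])\ge1/z\qquad\text{and}\qquad y\prod_jw'_j(U[j])\ge(1-\eps)/z.\]
We accept if one does. The first left-hand side equals $\Pr_P[U]$. The second lies between $(1-\eps/2)^2\Pr_W[U]\ge(1-\eps)\Pr_W[U]$ and $\Pr_W[U]$. This proves Theorem~\ref{th:wpm}. \qed

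\subsection{Space lower bound --- Proof of Proposition~\ref{prp:lb}}
The argument is similar to the lower bounds for counting in a sliding window~\cite{DGIM}. In the \textsc{Index} problem Alice has $x\in\{0,1\}^L$, and Bob has $i\in[1,L]$ and must output $x_i$. A randomised one-way protocol needs $\Omega(L)$ bits~\cite{KNR}.

Let $L$ be the largest power of two with $L\le m/2$ and $2\eps L<1$, where $\eps=0$ for an exact algorithm. The number $\gamma=z^{-1/L}$ is representable in our model, and
\[\gamma\le2^{-1/L}\le1-1/(2L)<1-\eps.\]
The pattern is $\mathtt A^m$. We describe a text symbol by its probability of $\mathtt A$; the remaining mass goes to $\mathtt B$.

Alice runs the algorithm on $m$ text symbols. For $j\le L$, the symbols at positions $2j-1$ and $2j$ are $(\gamma,1)$ if $x_j=1$ and $(1,\gamma)$ if $x_j=0$. All her other symbols are $1$. She sends the memory to Bob, who appends $i$ symbols $\gamma$ and $i-1$ symbols $1$.

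The last window starts at position $2i$, and the pattern matches it with probability
\[\gamma^{(1-x_i)+(L-i)+i}=\gamma^{1-x_i}/z.\]
This equals $1/z$ if $x_i=1$ and is less than $(1-\eps)/z$ otherwise. Bob thus learns $x_i$, so the memory has $\Omega(L)$ bits. A regular pattern is a special case of a weighted one, so the bound holds for both variants. \qed

\section{Conclusions}
We have shown that streaming $k$-\Mis{} can be solved in near-optimal space and in time polynomially below $\sqrt k$. We have not determined the best exponent. The constant $\delta$ is inherited from~\cite{FJPU} and we give no numerical value for it. By Theorem~\ref{th:red}, any offline improvement in near-linear space carries over to the stream without loss. Our time lower bound concerns algebraic algorithms only, and it is non-trivial only if $\omega>2$. It remains open to prove such a bound for binary strings on the word RAM under a standard hypothesis. It is also open whether our time bound can be achieved while reading the pattern in one pass.

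\end{document}
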